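\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs,paralist}

\newcommand{\class}[1]{\mathscr{#1}}
\newcommand{\Clogic}{\mathrm{C}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{On the Right Homomorphism Counts\\ Determined by Left Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is determined by its left profile, which counts homomorphisms into it, and also by its right profile, which counts homomorphisms out of it. Atserias, Kolaitis, and Wu proved that no restriction of the right profile captures a relation lying between equivalence in the counting logics $\Clogic^k$ and $\Clogic^1$. We replace both logics by arbitrary restrictions of the left profile. Our main theorem states that $\hom(\cdot,T)$ is determined by some restricted left profile weaker than isomorphism if and only if the exponential graphs $T^\Delta$ and $T^\Lambda$ are isomorphic, where $\Delta$ and $\Lambda$ are two fixed three-vertex graphs with loops. One class of connected graphs serves all such $T$ at once. For example, the number of $3$-colorings is determined in this way, and the number of $4$-colorings is not. It follows that isomorphism is the only relation captured both from the left and from the right, and that the theorem of Atserias, Kolaitis, and Wu extends to every contraction-closed class whose left profile is weaker than isomorphism. We also show that it does not extend to all classes with this last property.
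\end{abstract}

\section{Introduction}

Many relaxations of graph isomorphism can be described by counting homomorphisms. Lov\'asz \cite{Lov67} proved that a graph $G$ is determined by its \emph{left profile}, the vector of all numbers $\hom(F,G)$. If $F$ ranges only over the graphs of treewidth less than $k$, one obtains equivalence in the counting logic $\Clogic^k$ \cite{Dvo10,DGR18}. If it ranges over the planar graphs, one obtains quantum isomorphism \cite{MR20}. We call the equivalence relations that arise by restricting $F$ to a class \emph{left relations}, and we call them \emph{proper} if they differ from isomorphism. Chaudhuri and Vardi \cite{CV93} proved that the \emph{right profile}, the vector of all numbers $\hom(G,T)$, determines $G$ as well. Its restrictions give the \emph{right relations}, of which chromatic equivalence is the best known.

Atserias, Kolaitis, and Wu \cite{AKW21} compared the two sides. Their main theorem says that no right relation is coarser than $\Clogic^k$-equivalence and finer than $\Clogic^1$-equivalence. Its proof rests on a definability dichotomy for $T$-colorability, and so is specific to counting logic. Much has since been learned about the left side. Seppelt \cite{Sep24} matched closure properties of a class with operations that preserve its left relation. Van Dobben de Bruyn et al.\ \cite{DMR26} axiomatized the left relations of classes of connected graphs, and remarked that the right side has received far less attention.

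This paper answers the general question behind the theorem of \cite{AKW21}: for which targets $T$ is $\hom(\cdot,T)$ determined by a proper left relation? Let $\Delta$ be a triangle with one loop, and let $\Lambda$ be a three-vertex path with all three loops. Call $T$ \emph{twistable} if $T^\Delta\cong T^\Lambda$. We prove that the twistable targets are exactly the answer. We also prove that a left relation which identifies two non-isomorphic bipartite graphs can determine $\hom(\cdot,T)$ only for the targets on the tractable side of the dichotomy of Dyer and Greenhill \cite{DG00}.

Several consequences follow. Suppose that a right relation lies between two proper left relations. Then the finer one distinguishes all bipartite graphs, and the coarser one counts only bipartite graphs. This contains the theorem of \cite{AKW21}, and it extends that theorem to quantum isomorphism and to every other proper left relation of a minor-closed class. It also leads to the fact that isomorphism is the only relation that is both left and right. Further, \cite{AKW21} shows that chromatic equivalence is not a left relation, whereas we find that no proper left relation determines even the number of $4$-colorings. One would naturally expect that no right relation lies between two proper left relations at all. We show that this is false.

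There are two technical parts. The first decides when $T^G\cong T^H$ implies $G\cong H$. Cancellation problems of this kind have a long history for ordered sets \cite{JM82}, and our ``logarithm'' of a graph is in the spirit of the logarithmic property of Duffus and Rival \cite{DR78}. For graphs, Hammack \cite{Ham21} studied the different problem of cancelling the exponent $K_2$. The second part constructs a proper left relation that serves all twistable targets. Its class is the zero set of one polynomial in homomorphism counts, a point of view developed in \cite{DMR26}.

\section{Preliminaries and Basic Concepts}

A \emph{graph} is finite, undirected, simple, and has at least one vertex. A \emph{looped graph} may also have loops. Classes of graphs are non-empty. We write $u\sim v$ for adjacency and $N(u)$ for the set of neighbors of $u$. A vertex $u$ with $u\sim u$ is called a \emph{loop}. Bipartite graphs have no loops. The clique and the cycle on $n$ vertices are $K_n$ and $C_n$, and $\oplus$ denotes disjoint union.

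\begin{definition}
Let $\class F$ be a class of graphs. We write $G\equiv_{\class F}H$ if $\hom(F,G)=\hom(F,H)$ for all $F\in\class F$, and $G\equiv^{\class F}H$ if $\hom(G,F)=\hom(H,F)$ for all $F\in\class F$. These relations on graphs are the \emph{left} and the \emph{right relation} of $\class F$. A relation \emph{determines} a function if the function is constant on its equivalence classes.
\end{definition}

In the \emph{product} $G\times H$, we have $(u,x)\sim(v,y)$ if $u\sim v$ and $x\sim y$. The \emph{exponential} $T^G$ has all maps $V(G)\to V(T)$ as vertices, with $f\sim g$ if $f(u)\sim g(v)$ whenever $u\sim v$. Its loops are the homomorphisms $G\to T$. All looped graphs satisfy
\[
\hom(F,G\times H)=\hom(F,G)\hom(F,H),\qquad \hom(K\times G,T)=\hom(K,T^G),
\]
and $(T^G)^K\cong T^{G\times K}$. We use the following classical facts.

\begin{enumerate}[(F1)]
\item Two looped graphs are isomorphic if they receive equally many homomorphisms from every looped graph. For two graphs, connected graphs suffice as sources. The same proof applies to two connected rooted graphs, with root-preserving homomorphisms from connected rooted graphs \cite{Lov67}.
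\item Two graphs are isomorphic if they have equally many homomorphisms to every graph \cite{CV93}.
\item If $G\times K\cong H\times K$ for looped graphs $G,H$ and a non-bipartite graph $K$, then $G\cong H$ \cite{Lov71}.
\item Connected non-bipartite looped graphs are closed under products, and each of them factors uniquely into primes \cite{McK71}; see also \cite{HIK11}.
\end{enumerate}

Let $\class B$ be the class of bipartite graphs. By (F1), $G\equiv_{\class B}H$ holds if and only if $G\times K_2\cong H\times K_2$. On bipartite graphs this relation is isomorphism.

\begin{definition}
The looped graphs $\Delta$ and $\Lambda$ have vertices $o,1,2$, and in both of them $o$ is adjacent to $o,1,2$. In addition, $\Delta$ has the edge $12$, and $\Lambda$ has loops at $1$ and $2$. A looped graph $T$ is \emph{twistable} if $T^\Delta\cong T^\Lambda$. It is \emph{trivial} if each of its components is a single vertex, a complete bipartite graph, or a complete graph with all loops.
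\end{definition}

Note that $T$ is trivial if and only if the ends of every walk of length three are adjacent, since this property passes by induction to all walks of odd length.

\begin{example}
The graph $K_q$ is not twistable for $q\ge4$. Indeed, color $K_{q-1}\times\{o\}$ first, and then choose the vertices that receive the unused color. This gives
\[
\hom(K_{q-1}\times\Delta,K_q)=q!\,(2^q+q-2)>q!\,q^2=\hom(K_{q-1}\times\Lambda,K_q).
\]
On the other hand, $K_3$ is twistable. Take its vertex set to be $\mathbb Z_3$. In both exponentials, $f\sim g$ requires $f(o)\notin\operatorname{im}g$ and $g(o)\notin\operatorname{im}f$. The remaining conditions are void unless the two images are $\{f(o),c\}$ and $\{g(o),c\}$, where $c$ is the third color. In that case exactly one of $f(o)+1$ and $g(o)+1$ equals $c$. So we get an isomorphism by exchanging $f(1)$ and $f(2)$ whenever $\operatorname{im}f=\{f(o),f(o)+1\}$.
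\end{example}

\section{Left Profiles vs.\ Right Counts}\label{sec:main}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $T$ be a looped graph.
\begin{enumerate}[(1)]
\item Some proper left relation determines $\hom(\cdot,T)$ if and only if $T$ is twistable. Moreover, there is one class $\class L^*$ of connected graphs whose left relation is proper and determines $\hom(\cdot,T)$ for all twistable $T$.
\item Some left relation that identifies two non-isomorphic bipartite graphs determines $\hom(\cdot,T)$ if and only if $T$ is trivial.
\end{enumerate}
\end{theorem}

The class $\class L^*$ is constructed in Section~\ref{sec:class}. Everything else is proved in this section, by way of a cancellation law for exponentials.

\subsection{The Logarithm of a Cone}

A \emph{cone} is a looped graph $Y$ with an \emph{apex}, that is, a vertex adjacent to all vertices including itself. If $x$ is a loop of a looped graph $X$, then $N(x)$ induces a cone, which we denote by $X_x$.

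For a set $S$ of vertices of a cone $Y$, let $S^\perp$ be the set of its common neighbors, and put $\cl(S)=S^{\perp\perp}$. The sets of the form $S^\perp$ are called \emph{closed}. They contain the apex, and $\cl(S)$ is the least closed set containing $S$. Two sets $S,S'$ \emph{conflict} if $S\not\subseteq S'^\perp$. This happens if and only if their closures conflict. The least closed set $O=V(Y)^\perp$ conflicts with no set.

\begin{definition}
Let $\mu_Y$ be the unique real function on the closed sets of $Y$ with
\[
\log|A|=\sum_{B\subseteq A,\ B\text{ closed}}\mu_Y(B)\qquad\text{for all closed }A.
\]
The \emph{logarithm} $W(Y)$ is the looped graph, possibly empty, whose vertices are the closed sets with $\mu_Y\ne0$ and whose adjacency relation is conflict. For a graph $F$, put
\[
\Phi_F(Y)=\sum_{\varphi:F\to W(Y)}\ \prod_{i\in V(F)}|\mu_Y(\varphi(i))|.
\]
The \emph{local logarithms} of $T$ are the looped graphs $W((T^K)_f)$, where $K$ is a looped graph and $f:K\to T$ is a homomorphism.
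\end{definition}

We first describe the cones inside an exponential. Let $f:G\to X$ be a homomorphism and let $Y=(X^G)_f$. Then $V(Y)=\prod_{u}\Omega_u$, where $\Omega_u$ is the set of vertices of $X$ adjacent to all of $f(N(u))$. For $c\in\Omega_u$, let $f_{u,c}$ be the map $f$ with its value at $u$ changed to $c$. For $S\subseteq\Omega_u$, put $[u,S]=\cl\{f_{u,c}\mid c\in S\}$.

\begin{lemma}\label{lem:box}
With this notation, the following hold.
\begin{enumerate}[(1)]
\item The closed sets of $Y$ are exactly the boxes $A=\prod_uA_u$ obtained by choosing sets $S_v\subseteq\Omega_v$ and letting $A_u$ consist of the $c\in\Omega_u$ adjacent to all of $\bigcup_{v\sim u}S_v$.
\item For closed $A$, we have $[u,S]\subseteq A$ if and only if $S\subseteq A_u$.
\item The sets $[u,S]$ and $[v,S']$ conflict if and only if $u\sim v$ and some $c\in S$ and $c'\in S'$ are non-adjacent.
\end{enumerate}
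\end{lemma}
\begin{proof}
The common neighbors of a set of maps form the box in (1), with $S_v$ the set of their values at $v$. Conversely, that box is $(\prod_v(S_v\cup\{f(v)\}))^\perp$. Part (2) holds because $A$ is a box containing $f$. For (3), both $f_{u,c}$ and $f_{v,c'}$ are adjacent to $f$. So the only condition for $f_{u,c}\sim f_{v,c'}$ that can fail is the one for the ordered pair $(u,v)$.
\end{proof}

The next lemma shows that the logarithm brings down the exponent, up to a constant factor.

\begin{lemma}\label{lem:estimate}
For every looped graph $X$ there is a constant $c_X$ such that the following hold for all looped graphs $G$ and all graphs $F$ without isolated vertices.
\begin{enumerate}[(1)]
\item Every loop $f$ of $X^G$ satisfies $\Phi_F((X^G)_f)\le c_X^{|V(F)|}\hom(F,G)$.
\item If $f$ is constant and its value is a loop $x$, then $\Phi_F((X^G)_f)=\Phi_F(X_x)\hom(F,G)$.
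\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=(X^G)_f$. Define reals $\gamma_1,\gamma_2,\ldots$ by $\log m=\sum_{j=1}^m\binom mj\gamma_j$ for $m\geq1$. Every closed $A$ satisfies
\[
\log|A|=\sum_u\log|A_u|=\sum_u\sum_{\emptyset\ne S\subseteq A_u}\gamma_{|S|}.
\]
By Lemma~\ref{lem:box}(2) and the uniqueness of $\mu_Y$, it follows that $\mu_Y(A)$ is the sum of $\gamma_{|S|}$ over the pairs $(u,S)$ with $S\neq\emptyset$ and $[u,S]=A$. Substitute this in $\Phi_F(Y)$ and apply the triangle inequality. Each resulting term assigns a pair $(u_i,S_i)$ to each $i\in V(F)$, and $i\mapsto u_i$ is a homomorphism to $G$ by Lemma~\ref{lem:box}(3). This proves (1), with $c_X=\sum_{\emptyset\ne S\subseteq V(X)}|\gamma_{|S|}|$.

For (2), let $A$ be closed. If $u$ is isolated, then $A_u=V(X)$. Otherwise $\Omega_u=N(x)$, and $A_u$ is closed in $X_x$. Expanding $\log|A_u|$ by means of $\mu_{X_x}$, we obtain
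\begin{equation}\label{eq:mu}
\mu_Y(A)=\sum_{(u,B):\,[u,B]=A}\mu_{X_x}(B)\qquad(A\ne O),
\end{equation}
where $u$ is non-isolated and $B$ is closed in $X_x$. The box $[u,B]^\perp$ has side $B^\perp$ at each $v\in N(u)$ and side $\Omega_v$ at every other $v$. If $A\ne O$, then $A^\perp$ has a side different from $\Omega_v$, and this side determines $B^\perp$ and hence $B$. So all terms of \eqref{eq:mu} are equal, and \eqref{eq:mu} remains true with absolute values on both $\mu$'s. Substitute it in $\Phi_F(Y)$, where $O$ does not occur because $F$ has no isolated vertices. By Lemma~\ref{lem:box}(3), the sum factors as claimed.
\end{proof}

The tensor power trick now removes the constant.

\begin{lemma}\label{lem:cancel}
Suppose that $T^G\cong T^H$, and let $W$ be a local logarithm of $T$. If $K_2\to W$, then $G\times K_2\cong H\times K_2$. If $W$ is not bipartite, then $G\cong H$.
\end{lemma}
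\begin{proof}
Write $W=W(X_x)$ with $X=T^K$. Then $X^G\cong X^H$. Replacing one factor at a time gives $X^{G^n}\cong X^{H^n}$ for the $n$-fold products $G^n$ and $H^n$. Let $F$ be a graph without isolated vertices that maps to $W$, so that $\Phi_F(X_x)>0$. An isomorphism sends the constant loop $x$ of $X^{G^n}$ to some loop of $X^{H^n}$. By Lemma~\ref{lem:estimate},
\[
\Phi_F(X_x)\hom(F,G)^n\le c_X^{|V(F)|}\hom(F,H)^n\qquad\text{for all }n.
\]
Hence $\hom(F,G)\le\hom(F,H)$, and equality holds by symmetry.

Since $W$ is non-empty, $T$ has at least two vertices, so $|V(G)|=|V(H)|$. The equality therefore extends to graphs $F$ with isolated vertices. By (F1), $G\times S\cong H\times S$ for every graph $S$ that maps to $W$. For the first claim, take $S=K_2$. For the second, take an odd cycle and apply (F3).
\end{proof}

\subsection{Cancelling the Base}

The pairs for which cancellation can fail come from the following variant of twisting by an automorphism (compare \cite{HM17}).

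\begin{definition}
Let $B$ be a looped graph with a labelling $\varepsilon$ of its edges, loops included, by $\mathbb Z_2$. Let $Y$ be a cone with apex $o$, and let $\alpha$ be an automorphism of $Y$ with $\alpha^2=\mathrm{id}$ and $\alpha(o)=o$. The \emph{bundle} $E$ with base $(B,\varepsilon)$ and fiber $Y$ has vertex set $V(B)\times V(Y)$, with
\[
(b,y)\sim(b',y')\quad\text{if}\quad b\sim b'\ \text{ and }\ y\sim\alpha^{\varepsilon(bb')}(y').
\]
Its \emph{twist} $E^*$ is the bundle obtained by replacing $\varepsilon$ with $\varepsilon+1$.
\end{definition}

For instance, $\Lambda$ is a bundle over a single loop, with $\alpha$ exchanging $1$ and $2$, and $\Lambda^*=\Delta$. If $F$ is bipartite, then applying $\alpha$ on one side of $F$ shows that $\hom(F,E)=\hom(F,E^*)$.

\begin{theorem}\label{thm:base}
For every looped graph $T$, the following statements are equivalent:
\begin{enumerate}[(1)]\itemsep=0pt
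\item $T$ is twistable.
\item $T^G\cong T^H$ for some non-isomorphic looped graphs $G$ and $H$.
\item All local logarithms of $T$ are bipartite.
\item $T^E\cong T^{E^*}$ for every bundle $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (4) $\Rightarrow$ (1) $\Rightarrow$ (2) are clear, and (2) $\Rightarrow$ (3) is Lemma~\ref{lem:cancel}. Assume (3). The product $K\times E$ is a bundle over $K\times B$ with twist $K\times E^*$. By (F1), it is therefore enough to prove $\hom(E,T)=\hom(E^*,T)$ for every bundle. Fix a homomorphism $f:B\to T$, viewed as a map on $V(B)\times\{o\}$. We show that it has equally many extensions to $E$ and to $E^*$.

Apply Lemma~\ref{lem:box} to the cone $(T^B)_f$. For $b\in V(B)$, define $\mu_b$ on its closed sets by $\log|A_b|=\sum_{A'\subseteq A}\mu_b(A')$. Let $\mathcal S$ be the family of closed sets on which some $\mu_b$ is non-zero.

We claim that the conflict relation on $\mathcal S$ is bipartite. Replace each vertex $b$ of $B$ by $n_b\ge1$ copies, with copies adjacent when their originals are, and extend $f$ to the copies. By Lemma~\ref{lem:box}(1), the closed sets of the new cone arise from the old ones by repeating each side $A_b$ exactly $n_b$ times. This bijection respects inclusion and conflict, and the new function $\mu$ is $\sum_bn_b\mu_b$. Choose the $n_b$ so that this sum vanishes nowhere on $\mathcal S$. Then $\mathcal S$ with the conflict relation is a local logarithm of $T$, which proves the claim. Let $\kappa:\mathcal S\to\mathbb Z_2$ be a proper coloring.

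Give a family $\mathcal A\subseteq\mathcal S$ the $b$-weight $\prod_{A'\in\mathcal A}(e^{\mu_b(A')}-1)$. For closed $A$, the families with $\cl(\bigcup\mathcal A)\subseteq A$ have total $b$-weight $\prod_{A'\subseteq A}e^{\mu_b(A')}=|A_b|$. This is also the number of $c\in\Omega_b$ with $[b,\{c\}]\subseteq A$. By M\"obius inversion, the number of $c\in\Omega_b$ with $[b,\{c\}]=A$ equals the total $b$-weight of the families with $\cl(\bigcup\mathcal A)=A$.

An extension of $f$ to $E$ chooses some $c\in\Omega_b$ for each $(b,y)$ with $y\ne o$. By Lemma~\ref{lem:box}(3), the only requirement is that the sets $[b,\{c\}]$ at adjacent vertices do not conflict. Hence the number of extensions is
\[
\sum_I\ \prod_{(b,y,A)\in I}\bigl(e^{\mu_b(A)}-1\bigr).
\]
Here $I$ runs over the subsets of $V(B)\times(V(Y)\setminus\{o\})\times\mathcal S$ with no elements $(b,y,A)$ and $(b',y',A')$ such that $(b,y)\sim(b',y')$ in $E$ and $A$ conflicts with $A'$. The same formula holds for $E^*$. Conflicting sets have different colors, so the map $(b,y,A)\mapsto(b,\alpha^{\kappa(A)}(y),A)$ gives a weight-preserving bijection between the sets $I$ for $E$ and those for $E^*$.
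\end{proof}

The last step is a form of the bipartite swapping trick of Zhao \cite{Zha10}.

\subsection{From Cancellation to Profiles}

One more lemma is needed. It uses an expansion into contractions of the kind found in \cite{Sep24}.

\begin{lemma}\label{lem:contract}
If $\class L$ is closed under contracting edges and $\equiv_{\class L}$ is proper, then $\equiv_{\class L}$ identifies two non-isomorphic bipartite graphs.
\end{lemma}
\begin{proof}
Let $S$ be the path $z_1z_2z_3z_4$ with $i$ leaves attached to $z_i$. For a graph $G$, form $G^\sharp$ by taking a copy $\{u\}\times S$ for each $u\in V(G)$ and joining $(u,z_1)$ to $(v,z_4)$ whenever $u\sim v$. Then $G^\sharp$ is bipartite. The leaves identify the roles $z_i$, so $G^\sharp$ determines $G$.

A homomorphism $F\to G^\sharp$ projects to a homomorphism $\varphi:F\to S+z_1z_4$. The number of those projecting to $\varphi$ is $\hom(F_\varphi,G)$, where $F_\varphi$ arises by contracting all edges that are not mapped to $z_1z_4$. This number is $0$ if one of the other edges becomes a loop. Thus $G\equiv_{\class L}H$ implies $G^\sharp\equiv_{\class L}H^\sharp$.
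\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\equiv_{\class L}$ determines $\hom(\cdot,T)$, and let $G\equiv_{\class L}H$. For every looped graph $K$, the products $K\times G$ and $K\times H$ have no loops and are $\equiv_{\class L}$-equivalent. So $\hom(K,T^G)=\hom(K,T^H)$, and $T^G\cong T^H$ by (F1). If $\equiv_{\class L}$ is proper, then $T$ is twistable by Theorem~\ref{thm:base}. The rest of (1) is Theorem~\ref{thm:class} below.

For (2), suppose that $T$ is not trivial, and take a walk $a',b,a,b'$ with $a'\not\sim b'$. The cone $Y=(T^{K_2})_{(a,b)}$ contains the non-adjacent vertices $(a',b)$ and $(a,b')$. The closure of the union of the vertices of $W(Y)$ has size $|V(Y)|$, by the definition of $\mu_Y$, and so it is $V(Y)$. Since $V(Y)$ conflicts with itself, we get $K_2\to W(Y)$. By Lemma~\ref{lem:cancel}, we conclude that
\begin{equation}\label{eq:cover}
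\text{if $\equiv_{\class L}$ determines $\hom(\cdot,T)$ for a non-trivial $T$, then $\equiv_{\class L}$ is finer than $\equiv_{\class B}$.}
\end{equation}
In particular, $\equiv_{\class L}$ then distinguishes all bipartite graphs.

Conversely, let $T$ be trivial. Then $\hom(G,T)$ depends only on the orders of the non-bipartite components of $G$ and on the sizes of the two sides of each bipartite component. These data are determined by $\Clogic^3$-equivalence, since the existence of a walk of a given length between two vertices can be expressed with three variables. Now $\Clogic^3$-equivalence is the left relation of the graphs of treewidth at most two \cite{Dvo10,DGR18}, and it is proper \cite{CFI92}. Lemma~\ref{lem:contract} completes the proof.
\end{proof}

\section{A Left Profile for All Twistable Targets}\label{sec:class}

Let $L$ be the edge $01$ with a loop at $0$. Homomorphisms to $L$ correspond to independent sets. Let $D=L\times L$, with apex $o=(0,0)$ and with $\alpha$ exchanging the coordinates. We regard $D$ as a bundle over a single loop labelled $0$. Let $R_p$ be the $p$-cycle with all loops. Let $Q$ be the bundle with fiber $D$ over $R_5$ in which one non-loop edge is labelled $1$ and all other edges are labelled $0$. Put
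\[
E_1=D^*\times R_5\times R_{11},\quad E_2=D\times R_5\times R_{11},\quad E_3=Q^*\times R_7,\quad E_4=Q\times R_7.
\]
These are connected bundles with fiber $D$, and $E_1=E_2^*$ and $E_3=E_4^*$. The first two have $220$ vertices, and the last two have $140$.

\begin{theorem}\label{thm:class}
Let $\class L^*$ be the class of connected graphs $F$ with
\[
\hom(F,E_1\oplus E_4)=\hom(F,E_2\oplus E_3).
\]
Then $\equiv_{\class L^*}$ is proper and determines $\hom(\cdot,T)$ for every twistable $T$.
\end{theorem}

By (F4), the integer combinations of connected non-bipartite looped graphs form a polynomial ring $\mathcal P$ whose variables are the primes. Each connected graph $F$ gives a ring homomorphism $\mathcal P\to\mathbb Z$, written $\zeta\mapsto\zeta(F)$, that extends $\hom(F,\cdot)$. Thus $\class L^*$ is the zero set of
\[
\xi=E_1-E_2-E_3+E_4=(D^*-D)R_5R_{11}-(Q^*-Q)R_7.
\]
We will show that every polynomial vanishing on the non-bipartite members of $\class L^*$ is a multiple of $\xi$. This needs many exact solutions of $\xi(F)=0$. We get them from a gadget with a rational parameter on which $\xi$ depends linearly.

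\subsection{A Tunable Gadget}

For rooted graphs, let $F\cdot F'$ be obtained by identifying the roots. Let $\psi_{X,v}(F)$ count the homomorphisms $F\to X$ that send the root to $v$. This function is multiplicative.

Put $\chi_i=\psi_{E_i,(b,o)}$. It does not depend on $b$, because rotations of the cycles in the base lift to automorphisms that act on each fiber by a power of $\alpha$. Since $N(b,y)\subseteq N(b,o)$, we have
\begin{equation}\label{eq:compare}
\chi_i(F)\le\hom(F,E_i)\le220\,\chi_i(F).
\end{equation}
On bipartite graphs, $\chi_1=\chi_2$ and $\chi_3=\chi_4$. Put $\rho=\chi_1/\chi_3$. For odd $\ell$, let $\mathcal M_\ell$ be the set of connected rooted graphs that map to $C_\ell$. It is closed under identifying roots.

\begin{lemma}\label{lem:gadget}
There are connected rooted bipartite graphs $Z_1,Z_2$ with $\rho(Z_1)>1>\rho(Z_2)$. Moreover, for every odd $\ell\ge5$ there are non-bipartite graphs $U(s,k)\in\mathcal M_\ell$, defined for rational $s\in(0,1)$ and all multiples $k$ of a positive integer depending on $s$, such that the following hold.
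\begin{enumerate}[(1)]
\item For all $i$ and $v\in V(E_i)$, we have $\psi_{E_i,v}(U(s,k))=\nu(s,k)\,p_{i,v}(\eta(s))$. Here $\nu(s,k)>0$, the $p_{i,v}$ are polynomials over $\mathbb Q$ of degree at most one, and $\eta$ is a strictly increasing fractional linear function over $\mathbb Q$.
\item On $U(s,k)$ we have $\chi_1>\chi_2$ and $\chi_3>\chi_4$. The value $\rho(U(s,k))$ is a strictly increasing fractional linear function $r(s)$ of $s$ alone.
\item Let $\psi_1,\ldots,\psi_m$ be functions of the form $\psi_{X,v}$ that are positive on $\mathcal M_\ell$. There is an interval $I=[s_-,s_+]\subset(0,1)$, with rational $s_-<s_+$, such that for rational $s\in I$,
\[
\psi_i(U(s,k))=(1+o(1))\,c_i(s)\,k^{d_i}e^{k\lambda_i(s)}\qquad(k\to\infty).
\]
Here the $d_i$ are integers, the $c_i$ are real polynomials without zeros in $I$, the $\lambda_i$ are affine, and each $\lambda_i-\lambda_j$ is identically zero or has no zero in $I$.
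\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Half graphs.} For $1\le n<k$, let $\Gamma(n,k)$ have a root and vertices $a_1,b_1,\ldots,a_k,b_k$, where $a_i\sim b_j$ for $i\le j$ and the root is adjacent to $b_j$ for $j>n$. Classify independent sets by the least $a_i$ that they contain. There are $2^k+k2^{k-1}=(k+2)2^{k-1}$ of them that avoid the root, and $2^{k-n}(n+2)2^{n-1}$ that contain it. So, up to a constant factor, attaching $\Gamma(n,k)$ at a vertex gives weight $(n+2)/(k+2)$ to the independent sets containing that vertex.

The edges at $a_1$ and at $b_k$ form a spanning tree of $\Gamma(n,k)$ whose fundamental cycles have length four. For $p\ge5$, a closed walk of length four does not wind around $R_p$. Hence every homomorphism $\Gamma(n,k)\to R_p$ lifts to the infinite path with all loops, and the rooted count of these homomorphisms does not depend on $p$. Also, under any homomorphism from $\Gamma(n,k)$ to the base of an $E_i$, the labels sum to zero on each cycle. Its lifts to $E_i$ therefore correspond to the homomorphisms to $D$, with the same fiber value at the root. Consequently,
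\[
\psi_{E_i,(b,(y_1,y_2))}(\Gamma(n,k))=w(n,k)\Bigl(\frac{n+2}{k+2}\Bigr)^{y_1+y_2},
\]
where $w(n,k)>0$ does not depend on $i$, $b$, $y_1$, or $y_2$.

\emph{Cycles.} Take a cycle $z_1\cdots z_\ell$, for now of either parity, and join a new root to $z_1$. Give $z_1$ and $z_2$ weights $t$ and $s$ in the above sense. The transfer matrix for independent sets, indexed by $\{0,1\}$, is
\[
M=\begin{pmatrix}1&1\\t&0\end{pmatrix}\begin{pmatrix}1&1\\s&0\end{pmatrix}\begin{pmatrix}1&1\\1&0\end{pmatrix}^{\ell-2}.
\]
It has $M_{00}=a+a's$, $M_{11}=a't$, and $\det M=(-1)^\ell st$, where $a$ and $a'$ are the $\ell$-th and the $(\ell-1)$-th Fibonacci numbers. Consider a closed walk of length $\ell$ in the base of $E_i$. Its lifts with fiber value $(y_1,y_2)$ at $z_1$ have total weight
\begin{equation}\label{eq:lifts}
M_{y_1y_1}M_{y_2y_2}\qquad\text{or}\qquad M_{y_1y_2}M_{y_2y_1},
\end{equation}
according as its labels sum to $0$ or $1$. Summed over the fiber, these become $u=(\tr M)^2$ and $u'=\tr(M^2)=u-2\det M$. Let $e_p$ be the number of closed walks of length $\ell$ at a vertex of $R_p$. Split $e_5=e^++e^-$ into the walks of even and of odd winding number.

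For even $\ell$ and $s=t=1$, the rooted graph is bipartite and has
\[
\rho=\frac{e_{11}\,e_5\,u}{e_7\,(e_5u-2e^-)}.
\]
If $\ell=6$, then $e_{11}=e_7$ and $e^->0$, so $\rho>1$. As $\ell\to\infty$, we have $e_p/3^\ell\to1/p$ and $u\to\infty$, so $\rho\to7/11$. This gives $Z_1$ and $Z_2$.

Now let $\ell\ge5$ be odd, and put $t=(a+a's)/(a+a')\in(0,1)$. For $k$ such that $sk$ and $tk$ are integers at least $3$, form $U(s,k)$ by attaching $\Gamma(tk-2,k-2)$ at $z_1$ and $\Gamma(sk-2,k-2)$ at $z_2$. After division by $M_{00}^2$, each quantity in \eqref{eq:lifts} is one of $1$, $\tau$, $\tau^2$, $\tau+\eta(s)$, where
\[
\tau=\frac{a'}{a+a'},\qquad \eta(s)=\frac{s}{(a+a')(a+a's)}.
\]
This proves (1). Up to a common factor, the values of $\chi_1,\ldots,\chi_4$ on $U(s,k)$ are
\[
e_{11}e_5u',\qquad e_{11}e_5u,\qquad e_7(e^+u'+e^-u),\qquad e_7(e^+u+e^-u'),
\]
and $u'/u=1+2\eta(s)/(1+\tau)^2$. So (2) follows once we know that $e^+>e^->0$. We have $e^->0$ because $\ell\ge5$. The adjacency matrix of $R_5$ with one non-loop edge negated has the eigenvalue $-1$ once and each of $(3\pm\sqrt5)/2$ twice. The trace of its $\ell$-th power is thus positive, and it equals $5(e^+-e^-)$.

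\emph{Asymptotics.} To count homomorphisms from $\Gamma(n,k)$ to a looped graph $X$, map the vertices in the order $a_1,b_1,a_2,b_2,\ldots$, with the root placed after $b_n$. Record the set of images of the root and of the $a_i$ mapped so far. The only constraint is that each $b_j$ goes to a common neighbor of the current set. The set can only grow, so the transfer matrix $P$ for one pair $a_i,b_i$ is triangular with non-negative diagonal. The count with a prescribed root image is a fixed linear combination of the entries of $P^nP'P^{k-n}$, for a fixed matrix $P'$. Once $n$ and $k-n$ exceed the order of $P$, it is a fixed sum of terms $\beta_1^n\beta_2^{k-n}$, with $\beta_1,\beta_2>0$, multiplied by polynomials in $n$ and $k$.

Therefore, for large $k$, each $\psi_i(U(s,k))$ is given by one finite sum of terms $c(s)k^de^{k\lambda(s)}$, with non-zero polynomials $c$, affine $\lambda$, and distinct pairs $(d,\lambda)$. The sum is non-empty by positivity. Choose $I$ to avoid the zeros of all the $c$ and of all non-zero differences of the $\lambda$, over all $i$. In each sum a single term then dominates throughout $I$, which proves (3).
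\end{proof}

\subsection{The Equations Satisfied by $\class L^*$}

\begin{lemma}\label{lem:dense}
If $\zeta\in\mathcal P$ is non-zero and does not involve the prime $R_{11}$, then $\zeta(F)\ne0$ for some non-bipartite $F\in\class L^*$.
\end{lemma}
\begin{proof}
Choose an odd $\ell\ge5$ such that every vertex of every monomial $X$ of $\zeta$ lies on a closed walk of length $\ell$. Then all the functions $\psi_{X,v}$ are positive on $\mathcal M_\ell$.

Suppose that $X,X'$ are connected and non-bipartite, and that $\psi_{X,v}=\psi_{X',v'}$ on $\mathcal M_\ell$. Then the rooted form of (F1) gives $X\times C_\ell\cong X'\times C_\ell$, and so $X\cong X'$ by (F3). Hence different monomials of $\zeta$ contribute different functions. On $\mathcal M_\ell$ we may thus write
\[
\zeta=\omega_1\psi_1+\cdots+\omega_m\psi_m,
\]
with $m\geq1$, non-zero integers $\omega_i$, and distinct functions $\psi_i=\psi_{X_i,v_i}$. We will find $F\in\class L^*$ on which one term outweighs all the others. Fix $I$ as in Lemma~\ref{lem:gadget}(3).

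\emph{Step 1: for $i\ne j$, there is no real $\theta$ with $\psi_i/\psi_j=\rho^\theta$ on $\mathcal M_\ell$.} Suppose there is, say with $\theta\ge0$. Evaluating at $U(s,k)$ and letting $k\to\infty$ gives $r(s)^\theta=c_i(s)/c_j(s)$ on $I$. The function $r$ has a simple zero or pole. Comparing residues of logarithmic derivatives shows that $\theta$ is an integer. Now $\psi_i\chi_3^\theta=\psi_j\chi_1^\theta$, so $X_i\times E_3^\theta\cong X_j\times E_1^\theta$ by the observation above. The prime $R_{11}$ divides $E_1$ but not the left-hand side. Hence $\theta=0$, which contradicts $\psi_i\ne\psi_j$.

\emph{Step 2: there are $F_n\in\mathcal M_\ell$ on which $\log\rho$ stays bounded, while $\chi_1/\chi_2$, $\chi_3/\chi_4$, and all $|\log(\psi_i/\psi_j)|$ with $i\neq j$ tend to infinity.} Let $\mathbf v(F)$ be the vector of the logarithms of $\chi_1(F),\ldots,\chi_4(F),\psi_1(F),\ldots,\psi_m(F)$. Let $\mathcal C$ be the convex cone generated by these vectors for $F\in\mathcal M_\ell$, and work inside its linear span. The logarithms of our ratios are linear forms there. Let $\Pi$ be the kernel of $\log\rho$.

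The form $\log\rho$ takes both signs on $\mathcal C$, so $\mathcal C\cap\Pi$ contains a non-empty open subset of $\Pi$. It also contains a point where $\log(\chi_1/\chi_2)$ and $\log(\chi_3/\chi_4)$ are positive, namely $\mathbf v(U(s,k))$ plus a suitable non-negative multiple of $\mathbf v(Z_1)$ or $\mathbf v(Z_2)$. Translating a small open set by a large multiple of this point, we get an open subset of $\Pi$ inside $\mathcal C$ on which both forms are positive. By Step 1, no $\log(\psi_i/\psi_j)$ vanishes identically on $\Pi$. So this open set contains a point $\mathbf w=\sum_h\beta_h\mathbf v(G_h)$, with $\beta_h\ge0$ and $G_h\in\mathcal M_\ell$, at which none of them vanishes. Let $F_n$ consist of $\lfloor n\beta_h\rfloor$ copies of each $G_h$, glued at their roots. Then $\mathbf v(F_n)=n\mathbf w+O(1)$, as required.

\emph{Step 3: solving $\xi(F)=0$.} Fix $q\geq1$ with
\[
(r(s_+)/r(s_-))^q>500^2\max\{\rho(Z_1),1/\rho(Z_2)\}.
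\]
By gluing a bounded number of copies of $Z_1$ or $Z_2$ to each $F_n$, we keep the properties of Step 2 and also achieve
\[
500\,r(s_+)^{-q}\le\rho(F_n)\le r(s_-)^{-q}/500.
\]
For rational $s_1,\ldots,s_q\in I$ and $k$ admissible for all of them, consider
\[
F=F_n\cdot U(s_1,k)\cdots U(s_q,k).
\]
By Lemma~\ref{lem:gadget}(1), $\xi(F)$ is a positive multiple of $\Xi_n(\eta(s_1),\ldots,\eta(s_q))$. Here $\Xi_n$ is a polynomial over $\mathbb Q$, of degree at most one in each variable, that does not depend on $k$.

Let $n$ be large. Then $\chi_1\ge500\chi_2$ and $\chi_3\ge500\chi_4$ on $F$. If all $s_h=s_+$, then also $\chi_1\ge500\chi_3$, so $\xi(F)>0$ by \eqref{eq:compare}. If all $s_h=s_-$, then $\chi_3\ge500\chi_1$, so $\xi(F)<0$. Move the parameters from $s_-$ to $s_+$ one at a time. During some move $\Xi_n$ reaches zero. It is affine in the moving $\eta(s_h)$, so it does so at a rational $s_h$. With these parameters, $F\in\class L^*$ for every admissible $k$.

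Finally, keep these parameters and let $k\to\infty$. By Lemma~\ref{lem:gadget}(3), each ratio $\psi_i(F)/\psi_j(F)$ tends to $0$, to $\infty$, or to
\[
\frac{\psi_i(F_n)}{\psi_j(F_n)}\prod_{h=1}^q\frac{c_i(s_h)}{c_j(s_h)}.
\]
The last product lies between two positive constants that do not depend on $n$. Taking first $n$ and then $k$ large, we make all $|\log(\psi_i(F)/\psi_j(F))|$ with $i\neq j$ as large as we wish. Then $\zeta(F)\ne0$.
\end{proof}

\begin{lemma}\label{lem:coprime}
The polynomials $\xi$ and $(D^*-D)R_5$ are coprime.
\end{lemma}
\begin{proof}
The looped graph $D^*$ has four vertices and three loops, so it is prime, and $D^*-D=D^*-L^2$ is irreducible. If $D^*-D$ or $R_5$ divides $\xi$, then it divides $Q^*-Q$. The monomials $Q^*$ and $Q$ are distinct, since they have $15$ and $5$ loops. Substituting $D$ for $D^*$, or $0$ for $R_5$, we see that $Q$ is then divisible by $D^*$, $D$, or $R_5$. In each case $Q\cong X\times X'$ with $|V(X)|=4$ and $|V(X')|=5$.

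The five loops of $Q$ induce $R_5$, so $X$ has one loop and $X'\cong R_5$. Hence $\hom(C_6,R_5)$ divides $\hom(C_6,Q)$. But in the notation of Lemma~\ref{lem:gadget}, with $\ell=6$ and $s=t=1$, we have $e^+=141$, $e^-=12$, $u=324$, and $u'=322$. The quotient is $(141\cdot324+12\cdot322)/153$, which is not an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The looped graph $E_1$ has more loops than $E_2$ and more vertices than $E_3$. So $E_1\oplus E_4\not\cong E_2\oplus E_3$. Their products with $K_3$ are graphs that are $\equiv_{\class L^*}$-equivalent and, by (F3), non-isomorphic. Thus $\equiv_{\class L^*}$ is proper.

Let $G\equiv_{\class L^*}H$. Write $G=G_0\oplus G_1$, where $G_0$ collects the bipartite components and $G_1$ the others, and write $H=H_0\oplus H_1$ likewise; any of these parts may be empty. The polynomial $G_1-H_1\in\mathcal P$ vanishes on the non-bipartite members of $\class L^*$. Since $\xi$ is linear in $R_{11}$, division with remainder gives
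\[
\bigl((D^*-D)R_5\bigr)^d\,(G_1-H_1)=\xi\pi+\zeta
\]
for some $d\ge0$ and $\pi,\zeta\in\mathcal P$, where $\zeta$ does not involve $R_{11}$. By Lemma~\ref{lem:dense}, $\zeta=0$. By Lemma~\ref{lem:coprime}, $\xi$ divides $G_1-H_1$.

Let $T$ be twistable. For an integer $c\ge0$, consider the linear form on $\mathcal P$ that sends a monomial $X$ to $1$ if $\hom(X,T)=c$, and to $0$ otherwise. By Theorem~\ref{thm:base}(4), it vanishes on $X(E_1-E_2)$ and on $X(E_3-E_4)$ for every monomial $X$. So it vanishes on $G_1-H_1$. As this holds for all $c$, multiplying over the components gives $\hom(G_1,T)=\hom(H_1,T)$.

Every connected bipartite $F$ has $\xi(F)=0$. It therefore satisfies both $\hom(F,G)=\hom(F,H)$ and $\hom(F,G_1)=\hom(F,H_1)$. By subtraction and (F1), $G_0\cong H_0$. Hence $\hom(G,T)=\hom(H,T)$.
\end{proof}

\section{Left and Right Profiles}

We now return to the theorem that motivates this paper. Recall that two graphs are $\Clogic^1$-equivalent when they have the same order, so $\Clogic^1$-equivalence is the left relation of $\{K_1\}$.

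\begin{theorem}[\cite{AKW21}]\label{thm:akw}
For $k\ge2$, no right relation is coarser than $\Clogic^k$-equivalence and finer than $\Clogic^1$-equivalence.
\end{theorem}

For arbitrary left relations as the two bounds, we obtain the following.

\begin{theorem}\label{thm:sandwich}
Let $\class L$ and $\class M$ be classes of graphs with $\equiv_{\class L}$ proper. If some right relation is coarser than $\equiv_{\class L}$ and finer than $\equiv_{\class M}$, then
\begin{enumerate}[(1)]\itemsep=0pt
\item $\equiv_{\class L}$ distinguishes every two non-isomorphic bipartite graphs, and
\item every graph in $\class M$ is bipartite.
\end{enumerate}
Conversely, for $\class L=\class L^*$ and every class $\class M$ of bipartite graphs, such a right relation exists.
\end{theorem}

The converse needs twistable graphs with large cliques.

\begin{lemma}\label{lem:cliques}
For every $n$ there is a twistable graph $T_n$ that contains $K_n$.
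\end{lemma}
\begin{proof}
A \emph{type} is a pair $(A,B)$ of intersecting subsets of $\{1,\ldots,n\}$. Order types by inclusion in both coordinates, and put $z=2n+1$. Define integers $m(A,B)$ by requiring that the sum of $m$ over the types below or equal to $(A,B)$ be $z^{d}$, where $d=|A|+|B|$. Every smaller type lies below one of at most $d$ types obtained by deleting one element. By induction, $m(A,B)\ge z^d-dz^{d-1}>0$.

Let $T_n$ have $m(A,B)$ vertices of each type. Join vertices of types $(A,B)$ and $(A',B')$ if $A\cap B'=\emptyset=A'\cap B$. There are no loops, and the types $(\{i\},\{i\})$ give a copy of $K_n$.

Let $K$ be a looped graph and $f:K\to T_n$ a homomorphism, where $f(u)$ has type $(A_u,B_u)$. We show that $f$, viewed on $K\times\{o\}$, has equally many extensions to $K\times\Delta$ and to $K\times\Lambda$. This suffices by (F1). The extensions are the pairs $(g,g')$ of neighbors of $f$ in $T_n^K$ with $g\sim g'$ in the first case, and with $g\sim g$ and $g'\sim g'$ in the second.

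If $g(u)$ has type $(A,B)$, put $X_u=A\setminus A_u$ and $Y_u=B\setminus B_u$. The condition $g\sim f$ says that $X_u$ avoids $B_v$ and $Y_u$ avoids $A_v$ for all $v\sim u$. So it restricts the tuples $X$ and $Y$ separately. By inclusion and exclusion, each permitted pair $(X,Y)$ comes from exactly
\[
\prod_uz^{|A_u|+|B_u|}(z-1)^{|X_u|+|Y_u|}
\]
maps $g$. Write $X\perp Y$ if $X_u\cap Y_v=\emptyset$ whenever $u\sim v$. Two neighbors $g,g'$ of $f$ are adjacent if and only if $X\perp Y'$ and $X'\perp Y$. Exchanging $Y$ and $Y'$ turns this into the condition that $g\sim g$ and $g'\sim g'$, and it preserves the number of pairs $(g,g')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Let $\equiv^{\class R}$ lie between the two relations. For a graph $F\in\class M$ and large $n$, we have $\hom(F,K_n)<\hom(F,K_{n+1})$. So $\class R$ contains a non-bipartite graph. Such a graph is not trivial, and (1) follows from Theorem~\ref{thm:main}(2).

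By Theorem~\ref{thm:main}(1), all members of $\class R$ are twistable. Hence $K_n\times\Delta\equiv^{\class R}K_n\times\Lambda$ for all $n$, and every $F\in\class M$ has $\hom(F,\Delta)=\hom(F,\Lambda)$. Classify homomorphisms by the set $S$ of vertices not sent to $o$, and let $c$ be the number of components of $F[S]$. The set $S$ contributes $2^c$ to $\hom(F,\Lambda)$. It contributes $2^c$ to $\hom(F,\Delta)$ if $F[S]$ is bipartite, and $0$ otherwise. So $F$ is bipartite, which is (2).

For the converse, let $\class R$ be the class of all twistable graphs. By Theorem~\ref{thm:class}, $\equiv^{\class R}$ is coarser than $\equiv_{\class L^*}$. For every graph $S$, the exponential $S^{K_2}$ is twistable, since $K_2\times\Delta\cong K_2\times\Lambda$. Products of twistable looped graphs are twistable, so $\class R$ contains $T_n$ and $T_n\times S^{K_2}$. We have
\[
\hom(G,T_n\times S^{K_2})=\hom(G,T_n)\hom(G\times K_2,S),
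\]
and the first factor is positive for large $n$. By (F2), $G\equiv^{\class R}H$ implies $G\times K_2\cong H\times K_2$. Thus $\equiv^{\class R}$ is finer than $\equiv_{\class B}$, and so than $\equiv_{\class M}$.
\end{proof}

Combining Theorem~\ref{thm:sandwich}(1) with Lemma~\ref{lem:contract} gives the next statement.

\begin{corollary}\label{cor:contract}
If $\class L$ is closed under contracting edges and $\equiv_{\class L}$ is proper, then no right relation is coarser than $\equiv_{\class L}$ and finer than $\Clogic^1$-equivalence.
\end{corollary}

Theorem~\ref{thm:akw} is the case of bounded treewidth. The corollary also applies to the planar graphs, whose left relation is quantum isomorphism \cite{MR20} and is proper \cite{AMR19}, and to the graphs of bounded Euler genus \cite{NS26}. The class $\class L^*$ shows that the closure hypothesis cannot be dropped, even for classes of connected graphs.

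We finish by listing the relations that are captured from both sides.

\begin{theorem}\label{thm:both}
Isomorphism is the only relation that is both a left and a right relation. If looped graphs are admitted as targets, there are exactly three such relations: isomorphism, $\equiv_{\class B}$, and equality of order.
\end{theorem}
\begin{proof}
Suppose that a proper left relation $\equiv_{\class L}$ equals $\equiv^{\class R}$ for a class $\class R$ of looped graphs. The proof of Theorem~\ref{thm:sandwich}(2) applies unchanged and gives $\class L\subseteq\class B$. There are two cases.

\emph{Case 1.} Some member of $\class R$ is not trivial. By \eqref{eq:cover}, $\equiv_{\class L}$ is finer than $\equiv_{\class B}$, so the two relations are equal.

\emph{Case 2.} All members of $\class R$ are trivial. For $n\ge4$, the relation then identifies $K_n$ with $K_n$ minus an edge, since both are connected and non-bipartite. Any $F$ with an edge distinguishes these graphs for large $n$. So the members of $\class L$ have no edges, and $\equiv_{\class L}$ is equality of order.

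All three relations do occur. By (F2), all graphs together capture isomorphism, and the targets $S^{K_2}$ capture $\equiv_{\class B}$. An edge with both loops captures equality of order. Neither of the last two is captured by targets without loops. Both identify $K_n\oplus K_n$ with $K_n\times K_2$ for all $n$, which forces such targets to have no edges. But targets without edges do not distinguish $K_2$ from $K_3$.
\end{proof}

\section{Concluding Remarks}

We have sorted all targets $T$ into three kinds. If $T$ is trivial, then $\hom(\cdot,T)$ is determined by $\Clogic^3$-equivalence. If $T$ is twistable but not trivial, then it is determined by a proper left relation, but only by relations that distinguish all bipartite graphs. If $T$ is not twistable, then no left relation short of isomorphism determines it.

Two questions are left open. First, twistability is decided by one isomorphism test on $|V(T)|^3$ vertices, but we do not know whether it can be decided in polynomial time. Second, our targets are unweighted. It would be interesting to extend the classification to the weighted targets discussed in \cite{AKW21}.

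\begin{thebibliography}{DMR+26}\itemsep=0pt

\bibitem[AKW21]{AKW21} A.~Atserias, Ph.~G. Kolaitis, and W.-L. Wu. On the expressive power of homomorphism counts. In \emph{LICS}, 2021. arXiv:2101.12733.

\bibitem[AMR+19]{AMR19} A.~Atserias, L.~Man\v{c}inska, D.~E. Roberson, R.~\v{S}\'amal, S.~Severini, and A.~Varvitsiotis. Quantum and non-signalling graph isomorphisms. \emph{J. Combin. Theory Ser. B}, 136:289--328, 2019.

\bibitem[CFI92]{CFI92} J.-Y. Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12:389--410, 1992.

\bibitem[CV93]{CV93} S.~Chaudhuri and M.~Y. Vardi. Optimization of real conjunctive queries. In \emph{PODS}, pages 59--70, 1993.

\bibitem[DG00]{DG00} M.~Dyer and C.~Greenhill. The complexity of counting graph homomorphisms. \emph{Random Structures Algorithms}, 17:260--289, 2000.

\bibitem[DGR18]{DGR18} H.~Dell, M.~Grohe, and G.~Rattan. Lov\'asz meets Weisfeiler and Leman. In \emph{ICALP}, 2018.

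\bibitem[DMR+26]{DMR26} J.~van Dobben de Bruyn, J.~Marqu\`es, D.~E. Roberson, T.~Seppelt, G.~L. Spitzer, and P.~Zeman. Topological and geometric perspectives on homomorphism indistinguishability. arXiv:2610.07927, 2026.

\bibitem[DR78]{DR78} D.~Duffus and I.~Rival. A logarithmic property for exponents of partially ordered sets. \emph{Canad. J. Math.}, 30:797--807, 1978.

\bibitem[Dvo10]{Dvo10} Z.~Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory}, 64:330--342, 2010.

\bibitem[Ham21]{Ham21} R.~H. Hammack. Graph exponentiation and neighborhood reconstruction. \emph{Discuss. Math. Graph Theory}, 41:335--339, 2021.

\bibitem[HIK11]{HIK11} R.~Hammack, W.~Imrich, and S.~Klav\v{z}ar. \emph{Handbook of Product Graphs}. CRC Press, second edition, 2011.

\bibitem[HM17]{HM17} R.~H. Hammack and C.~Mullican. Neighborhood reconstruction and cancellation of graphs. \emph{Electron. J. Combin.}, 24(2):P2.8, 2017.

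\bibitem[JM82]{JM82} B.~J\'onsson and R.~McKenzie. Powers of partially ordered sets: cancellation and refinement properties. \emph{Math. Scand.}, 51:87--120, 1982.

\bibitem[Lov67]{Lov67} L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.}, 18:321--328, 1967.

\bibitem[Lov71]{Lov71} L.~Lov\'asz. On the cancellation law among finite relational structures. \emph{Period. Math. Hungar.}, 1:145--156, 1971.

\bibitem[McK71]{McK71} R.~McKenzie. Cardinal multiplication of structures with a reflexive relation. \emph{Fund. Math.}, 70:59--101, 1971.

\bibitem[MR20]{MR20} L.~Man\v{c}inska and D.~E. Roberson. Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs. In \emph{FOCS}, pages 661--672, 2020.

\bibitem[NS26]{NS26} D.~Neuen and T.~Seppelt. Distinguishing graphs by counting homomorphisms from sparse graphs. arXiv:2601.18602, 2026.

\bibitem[Sep24]{Sep24} T.~Seppelt. Logical equivalences, homomorphism indistinguishability, and forbidden minors. \emph{Inform. and Comput.}, 301, 2024. arXiv:2302.11290.

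\bibitem[Zha10]{Zha10} Y.~Zhao. The number of independent sets in a regular graph. \emph{Combin. Probab. Comput.}, 19:315--320, 2010.

\end{thebibliography}
\end{document}
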